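# Lie algebras over arbitrary commutative rings: a Composition–Diamond lemma and converses to the PBW theorem

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Base rings are commutative with 1. A Lie $K$-algebra $L$ is *special* if $L\to U(L)$ is injective. It *satisfies PBW* if $\mathrm{Sym}(L)\to\operatorname{gr}U(L)$ is bijective. PBW implies special.

**Known results.** This account is from memory; I could not search the literature.

* Shirshov proved the Composition–Diamond lemma for Lie algebras over a field. The source paper, by Bokut, Chen and Chen [BCC], extends it to base rings containing a field. Mikhalev and Zolotykh treat associative algebras over rings. Cicalò and de Graaf compute with Lie rings over $\mathbb Z$ by a different method, inside free nonassociative rings.
* PBW holds for free modules (Birkhoff, Witt), over $\mathbb Q$-algebras (Cohn), and over Dedekind domains (Cartier). It also holds for direct limits of direct sums of cyclic modules (Lazard; see also Higgins [H]), hence over valuation rings.
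* Shirshov and Cartier gave non-special algebras in characteristic 2. For a field $k$ of characteristic $p$, Cohn proposed
$$\mathcal L_p=\mathrm{Lie}_K(x_1,x_2,x_3\mid y_3x_3=y_1x_1+y_2x_2),\qquad K=k[y_1,y_2,y_3]/(y_1^p,y_2^p,y_3^p).$$
In [BCC] its non-speciality is stated as a conjecture and proved for $p=2,3,5$.

**New results.** The first strengthens the main theorem of [BCC].

**Theorem A** (stated in full in §2). *The Composition–Diamond lemma holds in $\mathrm{Lie}_{R[Y]}(X)$ for every commutative ring $R$ and arbitrary leading coefficients, including zero divisors. When $R$ is a field, it requires only a subfamily of the compositions of [BCC].*

The other two replace individual counterexamples by criteria on the base ring. Following [KL], a *Drozd ring* is an Artinian local ring $(D,\mathfrak m)$ such that $\mathfrak m$ and $\mathfrak m^2$ each need exactly two generators, $\mathfrak m^3=0$, and $a^2=0$ for some $a\in\mathfrak m\setminus\mathfrak m^2$. An example is $k[a,b]/(a^2,ab^2,b^3)$.

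**Theorem B.** *Let $\mathfrak p$ be a prime of $K$ whose residue field $k$ has characteristic $p>0$. Suppose that*

1. *some ideal $I$ of $K_{\mathfrak p}$ has $\dim_k I/\mathfrak pI\ge3$, or*
2. *$K_{\mathfrak p}$ maps onto a Drozd ring.*

*Then there is a non-special Lie $K$-algebra that is nilpotent of class $p$ and finitely generated as a module.*

For example, non-special algebras exist over $\mathbb Z[y]$, $\mathbb Z[\sqrt8]$ and $\mathbb F_p[t^2,t^3]$.

**Theorem C.** *For each class of rings below, the following are equivalent: all Lie $K$-algebras are special; all Lie $K$-algebras satisfy PBW; the stated condition holds.*

| | Class of rings | Condition |
|---|---|---|
| 1 | integrally closed domains | $K_{\mathfrak p}$ is a valuation ring whenever its residue characteristic is positive |
| 2 | local rings $(K,\mathfrak m,k)$ with $\mathfrak m^2=0$ | $\operatorname{char}k=0$ or $\dim_k\mathfrak m\le2$ |
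| 3 | $k[y_1,\dots,y_n]/(y_1^{e_1},\dots,y_n^{e_n})$ with $\operatorname{char}k>0$, $e_i\ge2$ | $n\le1$, or $n=2$ and $e_1=e_2=2$ |

Thus, among integrally closed domains, the theorems of Lazard and Cohn account for every ring over which PBW always holds.

Along the way, Proposition 3 proves Cohn's conjecture for every $p$. That argument is short and may be known to experts. The claims of novelty concern Theorems A, B and C. The Noetherian case left open is described in §5.

## 2. The Composition–Diamond lemma

### Words and contexts

Let $X$ be well ordered. As in [BCC], $>$ is the lexicographic order in which a proper prefix is greater, and $\prec$ is the deg-lex order. An *LS word* (Lyndon–Shirshov word) is a nonempty word greater than all its proper rotations. We use the following classical facts [R].

* If $u>v$ are LS, then $uv$ is LS. In particular $uv\succ vu$.
* Every word is uniquely a product $c_1\cdots c_n$ of LS words with $c_1\le\dots\le c_n$.
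* LS words are primitive. Every nonempty word is a rotation of a unique power of a unique LS word.
* Over any ring, the free Lie algebra embeds in the free associative algebra. It has a basis of Lie monomials $[w]=w+(\text{smaller words})$, indexed by the LS words.

The first lemma is a form of Shirshov's special bracketing.

**Lemma 1.** *Let $w$ be LS.*

(a) *Suppose $w=u_1\cdots u_n$ with all $u_i$ LS. Then some Lie bracketing of $z_1\cdots z_n$ expands as $z_1\cdots z_n$ plus terms that become $\prec w$ under $z_i\mapsto u_i$.*

(b) *An occurrence of an LS word in $w^k$ lies within one copy of $w$.*

*Proof.* Given a factorization into LS words, repeatedly merge adjacent factors $u>v$. The process ends at the unique nondecreasing factorization. For (a), this factorization is $w$ itself: insert a bracket at each merge and use $uv\succ vu$. For (b), start from the factorization into the given occurrence and single letters. ∎

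Let $z$ be a new letter. Let $E\subset\mathbb Z\langle X,z\rangle$ be the span of the Lie monomials containing $z$ exactly once. It is spanned by the elements $\operatorname{ad}x_1\cdots\operatorname{ad}x_n(z)$ with $n\geq 0$ and $x_i\in X$.

For a word $u$, the *$u$-weight* of $azb$ is $aub$. For $0\neq C\in E$, let $\mathrm{wt}_u(C)$ be the greatest weight of a term of $C$. The *top part* of $C$ is the sum of its terms of that weight.

Whenever $u$ and $aub$ are LS, fix $N_{a,u,b}\in E$ with top part exactly $azb$. Lemma 1(a) provides one, and Shirshov's special bracketing is another valid choice.

**Lemma 2.** *Fix an LS word $u$. The elements*
$$B_{a,b,k}=(\operatorname{ad}[w])^kN_{a,u,b}\qquad(w=aub\text{ LS},\ k\ge0)$$
*form a $\mathbb Z$-basis of $E$, and $B_{a,b,k}$ has weight $w^{k+1}$. An element of weight $W$ involves only basis elements of weight $\preceq W$.*

*Proof.* The top part of $B_{a,b,k}$ is
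$$\sum_j(-1)^j\binom kj\,w^{k-j}\,azb\,w^j .$$
Attach to a monomial $czd$ the word $dc$. Every term of this sum gives the same word $bw^ka$.

The map $(a,b,k)\mapsto bw^ka$ is a bijection onto $X^*$. Indeed, given $v$, the word $uv$ is a rotation of a unique $w^{k+1}$ with $w$ LS. By primitivity, $uv$ occurs in $w^{2k+2}$ at exactly one starting position in the first copy of $w$. By Lemma 1(b), its prefix $u$ lies within that copy. This determines $w=aub$ and gives $v=bw^ka$.

Hence the top parts have disjoint supports, and each has a coefficient equal to 1. So the $B_{a,b,k}$ are linearly independent modulo every prime. In each multidegree they are as numerous as the spanning elements $\operatorname{ad}x_1\cdots\operatorname{ad}x_n(z)$. A square integer matrix expressing them in those elements is invertible modulo every prime, hence over $\mathbb Z$. The last assertion holds because top parts cannot cancel. ∎

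### Statement

Let $R$ be any commutative ring and $P=R[Y]$, where $Y$ may be empty. Fix a monomial well-order on the set $[Y]$ of monomials. Order the monomials $\beta w$ of $P\langle X\rangle$ first by $w$ and then by $\beta$. Write a nonzero $f\in\mathrm{Lie}_P(X)$ as
$$f=t_f\bar f+(\text{smaller monomials}),\qquad t_f=c_f\beta_f,\quad 0\ne c_f\in R,\quad\beta_f\in[Y].$$
The word $\bar f$ is LS.

Let $S$ be any set of nonzero Lie polynomials. For $\beta\in[Y]$, $C\in E$ and $s\in S$, give the expression $\beta C(s)$ the *formal weight* $\beta\beta_s\mathrm{wt}_{\bar s}(C)$. This bounds all its monomials. Let $\mathcal I_{\prec m}$ and $\mathcal I_{\preceq m}$ be the $R$-spans of the expressions of formal weight $\prec m$ and $\preceq m$. Their union is the ideal $\mathrm{Id}(S)$. Substituting one element of $E$ into another gives
$$\beta\,C(\mathcal I_{\prec\gamma v})\subset\mathcal I_{\prec\beta\gamma\,\mathrm{wt}_v(C)}.\tag{1}$$

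For an LS word $w$, let $O(w)$ be the set of *occurrences* $o=(a,s,b)$ with $s\in S$ and $a\bar sb=w$. Put
$$t_o=t_s,\qquad\beta_o=\beta_s,\qquad n_o=N_{a,\bar s,b}(s)=t_ow+(\text{smaller monomials}).$$
Replacing $N_{a,\bar s,b}$ by another element of $E$ with top part $azb$ changes $n_o$ only by an element of $\mathcal I_{\prec\beta_ow}$.

Let $J(w)\subset P$ be the ideal generated by the $t_o$. As in the commutative theory over rings (Zacharias, Möller), consider the syzygy module
$$Z(w)=\Big\{\sum q_oe_o\in P^{(O(w))}:\ \sum q_ot_o=0\Big\}.$$
It is graded by $[Y]$, with $\deg e_o=\beta_o$. Let $Z'(w)$ be the submodule generated by

* **(K)** the elements $t_{o'}e_o-t_oe_{o'}$ for disjoint occurrences $o,o'$;
* **(P)** the syzygies whose occurrences all lie inside a single occurrence of a proper LS subword of $w$.

Choose a set $\Sigma(w)$ of homogeneous generators of $Z(w)$ modulo $Z'(w)$. Choose also $G(w)\subset O(w)$ such that
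$$J(w)=(t_o:o\in G(w))+(t_o^2:o\in O(w)).$$
Finally, for $\gamma\in[Y]$, let $\Delta(\gamma,w)\ni0$ be a set of representatives of $R$ modulo the ideal $\{c:c\gamma\in J(w)\}$.

**Theorem A.** *The following are equivalent.*

(a) *For every LS word $w$,*
$$\sum q_on_o\in\mathcal I_{\prec\gamma w}\quad\text{for each }q\in\Sigma(w),\text{ where }\gamma=\deg q,$$
$$[[w],n_o]\in\mathcal I_{\prec\beta_oww}\quad\text{for each }o\in G(w).$$

(b) *Every nonzero $f\in\mathrm{Id}(S)$ has $t_f\in J(\bar f)$.*

(c) *Every element of $\mathrm{Lie}_P(X)/\mathrm{Id}(S)$ is represented by a unique finite sum $\sum r_{\gamma,w}\,\gamma[w]$ with $r_{\gamma,w}\in\Delta(\gamma,w)$.*

### Proof

Assume (a). We prove (b) in three steps.

**Step 1.** *For every homogeneous $q\in Z(w)$ of degree $\gamma$, we have $\sum q_on_o\in\mathcal I_{\prec\gamma w}$.*

Use induction on $|w|$. It suffices to treat homogeneous generators, and those in $\Sigma(w)$ are covered by (a).

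Suppose $q$ has type (P), with $w=avb$. Apply $N_{a,v,b}$ to the statement for $v$ and use (1). This gives the claim, because $N_{a,v,b}(N_{a',\bar s,b'})$ has top part $aa'zb'b$.

Suppose $q$ has type (K), with $w=a\bar sb\bar s'c$. Lemma 1(a) gives a Lie monomial $D(z,z')$ whose only term of weight $w$ is $azbz'c$, all other terms being smaller. Expand $s'$ in the basis $\beta[v]$. The element $D(z,[\bar s'])\in E$ has top part $azb\bar s'c$, while $D(z,[v])$ has weight $\prec w$ for $v\prec\bar s'$. Therefore
$$D(s,s')\equiv t_{o'}n_o\pmod{\mathcal I_{\prec\beta_o\beta_{o'}w}}.$$
By symmetry $D(s,s')\equiv t_on_{o'}$, which proves the claim.

**Step 2.** *For every $o\in O(w)$, the element $\mu_o=[[w],n_o]$ lies in $\mathcal I_{\prec\beta_oww}$.*

For $h\in O(w)$, expand the first argument of $0=[n_h,n_h]$ in the basis $\beta[v]$. This gives $t_h\mu_h\in\mathcal I_{\prec\beta_h^2ww}$. Now write, homogeneously,
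$$t_o=\sum_{g\in G(w)}q_gt_g+\sum_{h\in O(w)}q'_ht_h^2.$$
Step 1 gives $n_o-\sum q_gn_g-\sum q'_ht_hn_h\in\mathcal I_{\prec\beta_ow}$. Applying $\operatorname{ad}[w]$ and using (1) and (a), we get
$$\mu_o\equiv\sum q_g\mu_g+\sum q'_ht_h\mu_h\equiv0\pmod{\mathcal I_{\prec\beta_oww}}.$$

**Step 3.** Let $0\ne f\in\mathrm{Id}(S)$, and choose the least $m=\gamma W$ with $f\in\mathcal I_{\preceq m}$. Then $f\notin\mathcal I_{\prec m}$.

By Lemma 2, modulo $\mathcal I_{\prec m}$ the element $f$ is a combination of expressions $\beta B_{a,b,k}(s)$ of formal weight $m$. Those with $k\ge1$ equal $\beta(\operatorname{ad}[w])^{k-1}\mu_o$, so they lie in $\mathcal I_{\prec m}$ by Step 2 and (1). Hence $W$ is LS and $f\equiv\sum_{o\in O(W)}q_on_o$, with $q$ homogeneous of degree $\gamma$.

By Step 1, $\sum q_ot_o\ne0$. Thus $\bar f=W$ and $t_f=\sum q_ot_o\in J(W)$. This proves (b).

**(b)⇒(a).** Repeatedly cancelling leading terms writes any nonzero $f\in\mathrm{Id}(S)$ as an $R$-combination of elements $\beta n_o$ of formal weight $\preceq\beta_f\bar f$. Each element in (a) has all its monomials strictly below the stated bound. For the second family, this holds because $ww$ is not LS.

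**(b)⇔(c).** Subtracting combinations of the $\beta n_o$, from the largest monomial downwards, always produces a representative as in (c). The difference $f$ of two distinct such sums has $t_f\notin J(\bar f)$, so (b) gives uniqueness. Conversely, an element of $\mathrm{Id}(S)$ violating (b) reduces to a nonzero representative of $0$. ∎

### Comparison with [BCC]

Let $R$ be a field. Then $Z(w)$ is generated by the least-common-multiple syzygies of pairs of occurrences.

* Nested or overlapping pairs have an LS union. Modulo (P), they give the inclusion and intersection compositions.
* Disjoint pairs not of type (K) give the external compositions.
* The second family in (a) gives the multiplication compositions.

So Theorem A contains the main theorem of [BCC]. It also discards every external composition whose two occurrences lie in a proper LS subword. At each $w$ it needs just one multiplication composition per minimal generator of $J(w)$, and none if $J(w)=P$. Taking $Y=\varnothing$ covers all Lie algebras over all commutative rings.

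## 3. Non-special algebras

This section does not depend on §2.

For a $K$-module $M=F/N$ with $F$ free, let $L(M)=\bigoplus L_n(M)$ be the free Lie algebra on $M$. It is $L(F)$ modulo the Lie ideal generated by $N$. Its enveloping algebra is the tensor algebra $T(M)$.

Call $K$ **$p$-bad** if $L_p(M)\to M^{\otimes p}$ fails to be injective for some $M$. Both functors commute with direct limits, so $M$ can then be taken finitely presented. In that case $L(M)/L_{>p}(M)$ is non-special, nilpotent of class $p$, and finitely generated as a module.

If $K_{\mathfrak p}$ is $p$-bad, so is $K$. Indeed, for a $K_{\mathfrak p}$-module, $L_p(M)$ and $M^{\otimes p}$ are the same over both rings.

**Proposition 3.** *Let $k$ be a field of characteristic $p>0$. Then $\mathcal L_p$ is non-special, and $k[s,t]$ is $p$-bad.*

*Proof.* Let $m_1,m_2,m_3$ be monomials in a polynomial ring $A$ over $k$ with the following property:

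$(*)$ no product $m_{i_1}\cdots m_{i_p}$ with indices not all equal is divisible by any $m_i^p$.

This holds for $(y_1,y_2,y_3)$. It also holds for $(s^{p+1},s^pt,t^{p+1})$, since there all products of $p$ factors have the same degree, and the exponent of $t$ determines the multiset of indices.

Let $M$ have generators $x_1,x_2,x_3$ and relations
$$r=m_3x_3-m_1x_1-m_2x_2,\qquad m_i^px_j\quad(1\le i,j\le3).$$
For $m_i=y_i$ we have $L(M)=\mathcal L_p$. By Jacobson's formula,
$$\Lambda=(m_1x_1+m_2x_2)^p-(m_1x_1)^p-(m_2x_2)^p$$
is a Lie polynomial. It vanishes in $T(M)$, because $m_1x_1+m_2x_2=m_3x_3$ and $(m_ix_i)^p=0$ there.

Put $z_3=z_1+z_2\in k\langle z_1,z_2\rangle$. Define a $k$-linear map $\Phi$ on the part of $A\langle x_1,x_2,x_3\rangle$ of degree $p$ in the $x_i$ by setting, for monomials $\mu\in A$,
$$\Phi(\mu x_{i_1}\cdots x_{i_p})=\begin{cases}z_{i_1}\cdots z_{i_p}&\text{if }\mu=m_{i_1}\cdots m_{i_p},\\0&\text{otherwise.}\end{cases}$$

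For words $u,v$, the three terms of $\mu urv$ satisfy the displayed condition simultaneously or not at all. Hence $\Phi(\mu urv)=0$. A nonzero Lie monomial $\ell$ of degree $p$ involves at least two distinct letters, so $\Phi(\mu m_i^p\ell)=0$ by $(*)$.

Thus $\Phi$ kills the degree-$p$ part of the Lie ideal of relations. But $\Phi(\Lambda)=(z_1+z_2)^p-z_1^p-z_2^p\ne0$. So $\Lambda\neq0$ in $L(M)$. ∎

The key step is that badness descends from charts of blow-ups.

**Lemma 4 (transfer).** *Let $K'$ be a commutative $K$-algebra, $I\subset K$ an ideal, and $\pi:I\to K'$ a $K$-linear map. Suppose that $\pi(b)=1$ for some $b\in I$, and that $\pi(I)$ generates $K'$ as a $K$-algebra. If $K'$ is $p$-bad, so is $K$.*

*Proof.* Choose a $K'$-module $M'$ and an element $0\ne\Lambda\in L_p^{K'}(M')$ that vanishes in the tensor power over $K'$. Choose a free $K$-module $F$ and a $K$-linear surjection $F\to M'$, written $x\mapsto\bar x$. It induces a surjection $L_p(F)\to L_p^{K'}(M')$, also written with a bar. Choose $\ell$ with $\bar\ell=\Lambda$.

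Let $N$ be the kernel of
$$IF=I\otimes_KF\longrightarrow M',\qquad cx\longmapsto\pi(c)\bar x,$$
and put $M=F/N$.

*The element $b\ell$ is nonzero in $L_p(M)$.* Since $L_p(F)$ is free, there is a map
$$\alpha:IL_p(F)=I\otimes_KL_p(F)\to L_p^{K'}(M'),\qquad c\lambda\mapsto\pi(c)\bar\lambda.$$
The degree-$p$ part of the Lie ideal generated by $N$ is spanned by left-normed brackets $[\nu,x_2,\dots,x_p]$ with $\nu\in N$. These lie in $IL_p(F)$ and are killed by $\alpha$. However, $\alpha(b\ell)=\Lambda\ne0$.

*The element $b\ell$ is zero in $M^{\otimes p}$.* Define
$$\theta(\bar x_1,\dots,\bar x_p)=b\,x_1\otimes\dots\otimes x_p\in M^{\otimes p}.$$
This is well defined and $K$-multilinear, because $\bar x=0$ implies $bx\in N$.

If $c\in I$ and $\bar y=\pi(c)\bar x$, then $by-cx\in N$. So multiplying any one argument of $\theta$ by $\pi(c)$ gives $c\,x_1\otimes\dots\otimes x_p$, whichever argument is chosen. The elements of $K'$ that can be moved between arguments form a $K$-subalgebra. It contains $\pi(I)$, so it equals $K'$.

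Hence $\theta$ factors through the tensor power over $K'$. It sends the image of $\Lambda$, which is zero, to the image of $b\ell$. ∎

**Proof of Theorem B.** We may assume that $K$ is local with maximal ideal $\mathfrak p$.

(1) Choose a surjection $\pi:I\to I/\mathfrak pI\to k\oplus ks\oplus kt\subset k[s,t]$. Then apply Lemma 4 and Proposition 3.

(2) Badness descends from quotients, by Lemma 4 with $I=K$. So we may assume $K$ is a Drozd ring.

By Cohen's structure theorem, $K$ is a quotient of a two-dimensional regular local ring $Q$. Choose regular parameters $a,b$, with $a$ lifting the square-zero element. The kernel contains $(a^2,ab^2,b^3)$. This ideal has colength 5, which is the length of $K$. Thus $K=Q/(a^2,ab^2,b^3)$.

Perform two quadratic transformations inside the fraction field of $Q$:
$$t=a/b,\quad Q_1=Q[t],\qquad s=b/t,\quad Q_2=Q_1[s].$$
The ideals $(b,t)\subset Q_1$ and $(s,t)\subset Q_2$ are maximal, with residue field $k$. The corresponding local rings are regular of dimension two. Put
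$$K_1=Q_1/(b^2,bt^2),\qquad K_2=Q_2/(s,t)^3.$$

Division by $b$ sends $a^2,ab^2,b^3$ to $bt^2,b^2t,b^2$. Consequently $K_1$ is a $K$-algebra, and division by $b$ induces a $K$-linear map $(a,b)K\to K_1$ with $b\mapsto1$ and $a\mapsto t$.

Division by $t$ sends $b^2,bt^2$ to $s^2t,st^2$. Consequently $K_2$ is a $K_1$-algebra, and division by $t$ induces a $K_1$-linear map $(b,t)K_1\to K_2$ with $t\mapsto1$ and $b\mapsto s$.

The ideal $(s,t)^2$ of $K_2$ needs three generators, so $K_2$ is $p$-bad by (1). Two applications of Lemma 4 show that $K$ is $p$-bad. ∎

The three examples in §1 all have Drozd quotients. The rings $\mathbb Z[y]$ and $\mathbb Z[y]/(y^2-8)$ map onto $\mathbb Z[y]/(y^2,4y,8)$. The cusp $\mathbb F_p[a,b]/(a^2-b^3)$ maps onto $\mathbb F_p[a,b]/(a^2,ab^2,b^3)$.

## 4. A PBW theorem

Call a module *bidiagonal* if it has a presentation on generators $x_1,\dots,x_r$ in which each relation involves either one generator or two consecutive generators. Any number of relations is allowed. The next result extends Lazard's theorem, which is the diagonal case.

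**Proposition 5.** *Over any commutative ring, a Lie algebra satisfies PBW if its underlying module is a direct limit of bidiagonal modules.*

*Proof.* The initial reduction is due to Higgins [H]. For a module $M$, put $T=T(M)$ and $C=T\otimes\bigwedge^2M\otimes T$. Write $\langle x,y\rangle$ for $x\wedge y$, and give it degree 2. Let $d:C\to T$ be the bimodule map with $d\langle x,y\rangle=xy-yx$. Let $H\subset\ker d$ be the sub-bimodule generated by
$$c\,(dc')-(dc)\,c'\quad(c,c'\in C),\qquad\sum_{\rm cyc}\big(\langle x,y\rangle z-z\langle x,y\rangle\big).\tag{2}$$

*If $\ker d=H$, every Lie structure on $M$ satisfies PBW.* Define a bimodule map $\partial:C\to T$ by $\partial\langle x,y\rangle=[x,y]\in M$. Then $U=T/(d-\partial)C$. The images under $\partial$ of the elements (2) are
$$(d-\partial)\big((\partial c)c'-c(\partial c')\big),\qquad(d-\partial)\sum_{\rm cyc}\langle[x,y],z\rangle,$$
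the second by the Jacobi identity. Hence $\partial H_n\subset(d-\partial)C_{n-1}$.

Write a nonzero element of the defining ideal of $U$ as $(d-\partial)c$, with $c$ of least possible degree $n$. If $dc_n=0$, then $c_n\in H_n$, and the degree could be lowered. So the top component of this element is $dc_n$. Therefore $\operatorname{gr}U=T/dC=\mathrm{Sym}(M)$.

The condition $\ker d=H$ passes to direct limits. It remains to prove it for a bidiagonal module $M=F/N$.

Give an adjacent interchange $uxyv\to uyxv$ of a word in the generators the value $u\langle x,y\rangle v\in C/H$. Starting from a fixed word, the sum of the values along a sequence of interchanges depends only on the resulting permutation. Indeed, the three kinds of Coxeter relations correspond to antisymmetry and the two relations (2).

The stabilizer of a nondecreasing word is generated by interchanges of adjacent equal letters, and these have value zero. So the total value $h(w)$ of sorting a word $w$ is well defined. We obtain a linear map $h:T(F)\to C/H$ that vanishes on nondecreasing words and satisfies
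$$h(u(xy-yx)v)=u\langle x,y\rangle v\qquad(x,y\in F,\ u,v\in T(F)).\tag{3}$$

Let $\rho=\alpha x_i+\beta x_{i+1}$ be a defining relation, where the second term may be absent, and let $u,v$ be words. Regard $\rho$ as a single factor of $u\rho v$. By (3), permuting the factors does not change $h(u\rho v)$, because each difference contains the factor $\rho$, which is zero in $M$.

Put the letters $x_j$ with $j\le i$ in order to the left of $\rho$, and the other letters in order to its right. The result is a combination of nondecreasing words, so $h(u\rho v)=0$. Thus $h$ descends to $T(M)$. By (3), it is a left inverse of $d:C/H\to T(M)$. ∎

**Corollary 6.** *Let $(K,\mathfrak m)$ be Artinian local with $\mathfrak m=(a,b)$. Suppose that $\mathfrak m^2=0$, or that $K$ is Gorenstein with socle $\mathfrak m^2$. Then all Lie $K$-algebras satisfy PBW.*

*Proof.* There is a faithfully flat local extension $K'$ with maximal ideal $\mathfrak mK'$ and algebraically closed residue field (EGA $0_{\rm III}$, 10.3.1). The hypotheses pass to $K'$, and PBW descends from $K'$. So assume that the residue field $k$ is algebraically closed. By Proposition 5, it suffices to show that every finitely generated module $M$ is bidiagonal.

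Suppose $\mathfrak m^2=0$. A minimal presentation matrix of $M$ is a pencil $aA+bB$, with $A,B$ matrices over $k$. Changes of basis over $k$ lift to $K$, so we may put the pencil in Kronecker normal form. In that form each relation involves at most two generators, and they are consecutive.

In the Gorenstein case, an element of $M$ not killed by $\mathfrak m^2$ has zero annihilator, because every nonzero ideal contains the socle. It therefore generates a free submodule, which splits off since $K$ is self-injective. Thus $M$ is the direct sum of a free module and a $K/\mathfrak m^2$-module. The latter is bidiagonal over $K/\mathfrak m^2$ by the first case. It remains bidiagonal over $K$ after adding the relations $\mathfrak m^2x_i=0$. ∎

## 5. Proof of Theorem C, and what remains open

PBW can be checked after localizing at each maximal ideal. A local ring of residue characteristic zero contains $\mathbb Q$, so PBW holds over it by Cohn's theorem [C].

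**Class 1.** Finitely presented modules over a valuation ring have diagonal presentations. So the condition implies PBW by Proposition 5.

Conversely, suppose $K_{\mathfrak p}$ has positive residue characteristic and is not a valuation ring. Choose nonzero $a,b\in K_{\mathfrak p}$ with $a/b\notin K_{\mathfrak p}$ and $b/a\notin K_{\mathfrak p}$. We use the $u,u^{-1}$ lemma [K, Theorem 67]: if an element $u$ of the fraction field of an integrally closed local domain is a root of a polynomial having a unit coefficient, then $u$ or $u^{-1}$ lies in the domain.

It follows that every linear relation among $a^2,ab,b^2$ has all its coefficients in the maximal ideal. Hence Theorem B(1) applies to $I=(a,b)^2$.

**Class 2.** Sufficiency follows from Cohn's theorem and Corollary 6. Necessity is Theorem B(1) with $I=\mathfrak m$.

**Class 3.** If $n\le1$, finitely generated modules are direct sums of cyclic modules, and Proposition 5 applies. If $n=2$ and $e_1=e_2=2$, apply Corollary 6. If $n\ge3$, apply Theorem B(1) to the maximal ideal. If $n=2$ and, say, $e_2\ge3$, the ring maps onto $k[y_1,y_2]/(y_1^2,y_1y_2^2,y_2^3)$, and Theorem B(2) applies. ∎

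**The remaining Noetherian case.** Klingler and Levy [KL] prove that a complete Noetherian local ring satisfies one of the following:

* It maps onto a Drozd ring, or onto a local ring with $\mathfrak m^2=0$ and $\dim\mathfrak m=3$. These rings have wild representation type.
* It is a Klein ring, or a quotient of a Dedekind-like ring.

In positive residue characteristic, Theorem B gives non-special Lie algebras over every ring of the first kind. Klein rings are covered by Corollary 6, and quotients of discrete valuation rings by Proposition 5.

For Noetherian rings, the question of whether PBW always holds is therefore reduced to quotients of singular Dedekind-like rings, such as the node $k[[a,b]]/(ab)$. I expect PBW to hold for those rings, but I have not proved it.
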